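\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Incomplete Iteration for Implicit Runge--Kutta Methods:\\ Bounded versus Logarithmic Iteration Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many solver iterations are needed in each step of an A-stable implicit Runge--Kutta method for a dissipative evolution equation. The iteration starts from a linear combination of earlier stage values and is only known to contract at a rate $\kappa<1$. For the class of problems containing the wave and Schr\"odinger equations, a bounded number of iterations suffices if and only if the stability function satisfies $|R(\ii y)|\not\equiv1$. Otherwise, as for the Gauss methods, a computation of $N$ steps needs on average $(1+o(1))\log N/\log(1/\kappa)$ iterations per step in the worst case. For parabolic problems a bounded number always suffices, also for the Crank--Nicolson scheme. The positive results need no mesh ratio condition, and they cover time dependent operators, Lipschitz nonlinearities and nonsmooth data. We also find the lowest order of polynomial extrapolation that gives a stable starting guess.
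\end{abstract}

\section{Introduction}

We study the cost of implicit time stepping for the evolution equation
\begin{equation}\label{eq:pde}
u'(t)=A(t)u(t)+f(t,u(t)),\quad 0<t\le T,\qquad u(0)=u^0,
\end{equation}
in a complex Hilbert space $H$, where $A(t)$ is maximal dissipative. The heat, wave, Maxwell and Schr\"odinger equations have this form, and so do their Galerkin discretizations.

An implicit method avoids the CFL condition, but it requires the solution of an algebraic system at each of its $N$ steps of size $\tau=T/N$. In practice the system is treated by an iterative solver, started from earlier solution values and stopped early. A convergence rate $\kappa<1$ independent of $\tau$ and of the mesh size $h$ is often available. Then $O(\log N)$ iterations per step make the algebraic error harmless. The total work is proportional to the number of unknowns only if this logarithm can be removed. It has long been known that this is possible for parabolic problems and strongly damping methods. To our knowledge, the question has remained open for hyperbolic and Schr\"odinger problems without a restriction linking $\tau$ and $h$.

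We answer it for all A-stable Runge--Kutta methods whose coefficient matrix has its eigenvalues in the open right half-plane. Call a method \emph{conservative} if its stability function satisfies $|R(\ii y)|=1$ for all real $y$. The results are as follows.
\begin{itemize}
\item[(a)] Suppose that the method is not conservative, or that the problem is parabolic. Then there are a starting guess, given by a fixed linear formula, and a fixed $\delta>0$ such that reducing the error of this guess by the factor $\delta$ preserves stability and convergence (Theorem \ref{thm:main}). After a fixed number of starting steps, the iteration count is thus independent of $\tau$, $h$ and $T$. For a method of order $p$ and a smooth solution,
\[
\|u^n-u(t_n)\|\le C\Big(\sum_{j=1}^n\|\rho^j\|+\tau^p\Big),
\]
where $\rho^j$ are the local errors of the method with exact solves.
\item[(b)] For a conservative method and the transport equation, no starting guess in the span of all earlier solution and stage values has this property. Boundedness of the numerical solution, even for smooth data, requires an average of
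\[
\frac{\log N-\log\log N-C}{\log(1/\kappa)}
\]
iterations per step in the worst case (Theorem \ref{thm:lower}). The leading term is sharp.
\item[(c)] For autonomous linear problems and a method that is dissipative of order $\nu$, polynomial extrapolation from $q$ earlier steps works with a fixed $\delta$ if and only if $q\ge\nu$ (Theorem \ref{thm:order}). For the $s$-stage Radau IIA method this means $q\ge2s$.
\end{itemize}

Incomplete iteration goes back to Douglas, Dupont and Ewing \cite{DDE} and Bramble and Sammon \cite{BS}. It was developed for parabolic problems in \cite{BPST,Keeling}; see \cite[Chapter 11]{Thomee}. For the Crank--Nicolson scheme, the analyses that we know need either $\tau\le Ch^2$ or logarithmically many iterations. Result (a) removes this restriction. For second order hyperbolic equations, Ewing \cite{Ewing} obtained almost optimal work estimates, and preconditioned iterations were analyzed for cosine methods in \cite{BDS,BD}. More recent work constructs preconditioners for locally refined grids \cite{HKK}, or iterations that respect energy and entropy \cite{LRB,MMF}.

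As in \cite{BPST}, and in the work of Jin and Zhou \cite{JZ} on subdiffusion, we bound the solver error by differences of the total error and absorb these by a regularity estimate for the time stepping scheme. In those papers the estimate comes from the smoothing of the equation, which is absent here. We use instead that a nonconservative method damps all but finitely many frequencies, and we let the starting guess reproduce those frequencies to high order. The resulting decay estimate is of Katznelson--Tzafriri type \cite{KT,Seifert}. It is Lipschitz continuous in the operator, so that time dependence can be handled by a Lyapunov functional, as for slowly varying systems \cite{Desoer}.

Section \ref{sec:scheme} defines the scheme. Section \ref{sec:upper} proves (a), and Section \ref{sec:sharp} proves (b) and (c). Section \ref{sec:examples} verifies the assumptions for finite element discretizations, and the appendix treats the stage equations. Constants denoted by $C$ or $c$ are positive. They depend only on the method, the starting formula and the numbers $\theta$ and $\mu$ introduced below, unless stated otherwise.

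\section{The incomplete iterative scheme}\label{sec:scheme}

\subsection{Time stepping scheme}
Fix $\theta\in(0,\pi/2]$ and let $\Sigma=\{z:|\arg(-z)|\le\theta\}\cup\{0\}$. We call the problem parabolic if $\theta<\pi/2$. We assume the following, with constants $\mu\ge1$ and $L\ge0$ and for all $t,t'\in[0,T]$.
\begin{itemize}
\item[(A1)] There are inner products $(\cdot,\cdot)_t$ on $H$ with $\mu^{-1}\|v\|\le\|v\|_t\le\mu\|v\|$ and $\|v\|_t\le(1+L|t-t'|)\|v\|_{t'}$. The operator $A(t)$ is closed and densely defined, $I-A(t)$ is surjective, and $(A(t)v,v)_t\in\Sigma$ for $v\in D(A(t))$.
\item[(A2)] There is a Banach space $X\subset H$ with a norm $|\cdot|\ge\|\cdot\|$ such that $J(t)=(I-\tau A(t))^{-1}$ satisfies
\[
|J(t)v|\le\mu\|v\|,\qquad |J(t)v-J(t')v|\le L|t-t'|\,\|v\|,\qquad v\in H.
\]
\item[(A3)] $\|f(t,v)-f(t,w)\|\le L\|v-w\|$ for $v,w\in H$.
\end{itemize}
The norm $|\cdot|$ is the one in which the solver contracts, and it may depend on $\tau$. Typical choices are the norm of $H$, an energy norm, and the graph norm of $\tau A$. The case $L=0$ is the autonomous linear problem with a source $f(t)$.

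By (A1), every rational function $\varphi$ that is bounded on $\Sigma$ satisfies
\begin{equation}\label{eq:spectral}
\|\varphi(\tau A(t))v\|_t\le\big(2+2/\sqrt3\big)\sup_{\Sigma}|\varphi|\;\|v\|_t;
\end{equation}
see \cite{CD}. If the supremum is taken over the left half-plane, the constant is $1$ by von Neumann's inequality \cite[Section IV.11]{HW}.

Let $(\cA,b,(c_i))$ be a real $s$-stage Runge--Kutta method of order $p\ge1$ with $c_i\in[0,1]$. We assume that it is A-stable and that all eigenvalues of $\cA=(a_{ij})$ have positive real part. The Gauss, Radau IA, Radau IIA and Lobatto IIIC methods qualify \cite{HW}. By the Crank--Nicolson scheme we mean the one-stage Gauss method. With $\one=(1,\dots,1)^T$, $d^T=b^T\cA^{-1}$ and $R_\infty=1-d^T\one$, put
\[
S(z)=(I-z\cA)^{-1}\one,\qquad R(z)=R_\infty+d^TS(z).
\]
Then $R$ is the stability function. We write $U=\Phi(t,v)$ for the solution of the stage equations
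\begin{equation}\label{eq:stage}
U_i=v+\tau\sum_{j=1}^sa_{ij}\big(A(t+c_j\tau)U_j+f(t+c_j\tau,U_j)\big),\qquad i=1,\dots,s.
\end{equation}
An exact step maps $v$ to $R_\infty v+d^T\Phi(t,v)$. The spaces $H^s$ and $X^s$ carry the Euclidean product norms. Let $t_n=n\tau$ and
\[
S_n=S(\tau A(t_{n-1})),\qquad G_n=R(\tau A(t_{n-1})).
\]
Von Neumann's inequality shows that $G_n$ is a contraction in the norm $\|\cdot\|_{t_{n-1}}$. The next lemma is proved in Appendix \ref{app}. We assume $L\tau\le c_*$ from now on.

\begin{lemma}\label{lem:stage}
There is $c_*>0$ such that \eqref{eq:stage} has a unique solution if $L\tau\le c_*$. Moreover,
\begin{gather*}
|S_nv|\le C\|v\|,\qquad |S_{n+1}v-S_nv|+\|G_{n+1}v-G_nv\|\le CL\tau\|v\|,\\
|\Phi(t_{n-1},v)-\Phi(t_{n-1},w)-S_n(v-w)|\le CL\tau\|v-w\|.
\end{gather*}
\end{lemma}

\subsection{Incomplete iteration}
Let $P(\zeta)=\sum_{j=0}^q\pi_j\zeta^{q-j}$ be a real polynomial with $\pi_0=1$. For a sequence $(U^n)$, write $\Pi U^n=\sum_{j=0}^q\pi_jU^{n-j}$. All sequences of stage vectors are extended by zero to $n\le0$. At step $n$ the solver starts from
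\begin{equation}\label{eq:guess}
U^{n,0}=-\sum_{j=1}^q\pi_jU^{n-j}.
\end{equation}
For $P(\zeta)=(\zeta-1)^q$ this is polynomial extrapolation. The solver returns some $U^n\in X^s$ with
\begin{equation}\label{eq:contract}
|U^n-\bar U^n|\le\delta_n|U^{n,0}-\bar U^n|,\qquad \bar U^n=\Phi(t_{n-1},u^{n-1}),
\end{equation}
and the step is completed by
\begin{equation}\label{eq:update}
u^n=R_\infty u^{n-1}+d^TU^n.
\end{equation}
For $m_n$ iterations of a linearly convergent solver, $\delta_n=C_0\kappa^{m_n}$ with $C_0\ge1$. Condition \eqref{eq:contract} is the usual assumption of the subject \cite[Chapter 11]{Thomee}, and nothing else is assumed. In particular, the solver may be nonlinear, like a Krylov method, and it may change from step to step.

\section{Error analysis for bounded iteration counts}\label{sec:upper}
Throughout this section we assume that
\begin{equation}\label{eq:case}
\theta<\pi/2\quad\text{or the method is not conservative.}
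\end{equation}

\subsection{A smoothing estimate}
We first locate the undamped frequencies.

\begin{lemma}\label{lem:contact}
There are a real monic polynomial $P_0$ with $P_0(1)=0$ and an integer $\nu\ge1$ such that, for all $n$,
\begin{equation}\label{eq:resolvent}
\|(\zeta-G_n)^{-1}\|\le C|P_0(\zeta)|^{-\nu},\qquad 1<|\zeta|\le2.
\end{equation}
\end{lemma}
\begin{proof}
The function $D(r)=1-|R(-re^{\pm\ii\theta})|^2$ is rational in $r$, and it is finite and nonnegative on $[0,\infty]$. It does not vanish identically. For $\theta=\pi/2$ this is \eqref{eq:case}, and for $\theta<\pi/2$ it follows from the maximum principle in the left half-plane, since $R$ is not constant. So $D$ has finitely many zeros in $[0,\infty]$. Let $\nu$ be their largest order, measured in the variable $1/r$ at infinity. Let $\Gamma$ be the set of values of $R$ at the corresponding points of $\partial\Sigma\cup\{\infty\}$, and put $P_0(\zeta)=\prod_{\gamma\in\Gamma}(\zeta-\gamma)$. The set $\Gamma$ contains $1$ and is closed under conjugation.

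The function $P_0(R)$ vanishes at every zero of $D$, so $|P_0(R)|^\nu/D$ is bounded on $\partial\Sigma$. Hence
\[
|R|+c|P_0(R)|^\nu\le1
\]
on $\partial\Sigma$. The left side is subharmonic in $\Sigma$ and continuous on $\Sigma\cup\{\infty\}$, so the inequality holds in all of $\Sigma$.

Now let $w\in R(\Sigma)$ and $1<|\zeta|\le2$. Then $|\zeta-w|\ge1-|w|\ge c|P_0(w)|^\nu$ and $|P_0(\zeta)|\le|P_0(w)|+C|\zeta-w|$. Since $|\zeta-w|\le3$, we obtain $|P_0(\zeta)|^\nu\le C|\zeta-w|$. It remains to apply \eqref{eq:spectral} to $\varphi=(\zeta-R)^{-1}$.
\end{proof}

For the rest of this section the starting guess \eqref{eq:guess} is defined by
\begin{equation}\label{eq:P}
P=P_0^k,\qquad k\ge\max(4\nu,p+1).
\end{equation}
For Radau IIA, $P_0=\zeta-1$, so this is polynomial extrapolation. For the Crank--Nicolson scheme and $\theta<\pi/2$, we have $P_0=\zeta^2-1$ and $\nu=1$. One may then take
\[
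U^{n,0}=4U^{n-2}-6U^{n-4}+4U^{n-6}-U^{n-8}.
\]

\begin{lemma}\label{lem:decay}
For all $j\ge0$,
\[
\|P(G_n)G_n^j\|\le \frac{C}{(j+1)^{2}},\qquad
\|P(G_{n+1})G_{n+1}^j-P(G_n)G_n^j\|\le \frac{CL\tau}{(j+1)^{2}}.
\]
\end{lemma}
\begin{proof}
Let $F_n(\zeta)=P(\zeta)(\zeta-G_n)^{-1}$ and $1<r\le2$. Cauchy's formula and two integrations by parts give
\[
P(G_n)G_n^j=\frac1{2\pi\ii\,(j+1)(j+2)}\int_{|\zeta|=r}\zeta^{j+2}F_n''(\zeta)\,\mathrm d\zeta .
\]
The derivative $F_n''$ is a sum of terms consisting of $P^{(i)}(\zeta)$ and $3-i$ resolvents, $i=0,1,2$. Since
\[
F_{n+1}-F_n=P(\zeta)(\zeta-G_{n+1})^{-1}(G_{n+1}-G_n)(\zeta-G_n)^{-1},
\]
the terms of $F_{n+1}''-F_n''$ consist of $P^{(i)}(\zeta)$, $4-i$ resolvents and one factor $G_{n+1}-G_n$. Now $|P^{(i)}|\le C|P_0|^{k-i}$ and $k-i\ge(4-i)\nu$. Thus \eqref{eq:resolvent} and Lemma \ref{lem:stage} yield $\|F_n''\|\le C$ and $\|F_{n+1}''-F_n''\|\le CL\tau$, uniformly in $r$. Let $r\downarrow1$.
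\end{proof}

The next lemma takes the place of parabolic regularity.

\begin{lemma}\label{lem:smoothing}
Let $e^j=G_je^{j-1}+g^j$ for $1\le j\le n$, and put
\[
Z_n=\|e^0\|+\sum_{j=1}^n\|g^j\|+L\tau\sum_{j=0}^{n-1}\|e^j\|.
\]
Then
\[
\max_{0\le j\le n}\|e^j\|+\sum_{j=1}^n\|P(G_j)e^{j-1}\|\le CZ_n.
\]
\end{lemma}
\begin{proof}
By (A1) and the contractivity of $G_j$,
\[
\|e^j\|_{t_j}\le\|e^{j-1}\|_{t_{j-1}}+\mu L\tau\|e^{j-1}\|+\mu\|g^j\|.
\]
Summation bounds the maximum. For the sum, define the seminorms
\[
V_j(v)=\sum_{i=0}^\infty\|P(G_j)G_j^iv\|.
\]
By Lemma \ref{lem:decay}, $V_j(v)\le C\|v\|$ and $V_{j+1}(v)\le V_j(v)+CL\tau\|v\|$. Moreover, $V_j(G_jv)=V_j(v)-\|P(G_j)v\|$. Therefore
\[
V_{j+1}(e^j)+\|P(G_j)e^{j-1}\|\le V_j(e^{j-1})+CL\tau\|e^{j-1}\|+C\|g^j\|,
\]
and summation over $j$ finishes the proof.
\end{proof}

\subsection{Stability and error estimates}
We compare the computed solution with an arbitrary sequence $(w^n)\subset H$. Its exact stages and local errors are
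\begin{equation}\label{eq:ref}
W^n=\Phi(t_{n-1},w^{n-1}),\qquad \rho^n=w^n-R_\infty w^{n-1}-d^TW^n,\qquad n\ge1.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}, \eqref{eq:case} and \eqref{eq:P}. There is $\delta>0$, depending only on the method, $k$, $\theta$ and $\mu$, with the following property. If \eqref{eq:guess}--\eqref{eq:update} hold with $\delta_n\le\delta$ for all $n$, then for every sequence $(w^n)$,
\begin{equation}\label{eq:main}
\|u^n-w^n\|\le Ce^{CLt_n}\Big(\|u^0-w^0\|+\sum_{j=1}^n\|\rho^j\|+\sum_{j=1}^n\delta_j|\Pi W^j|\Big).
\end{equation}
In particular, $\|u^n\|\le Ce^{CLt_n}\|u^0\|$ if $f=0$.
\end{theorem}
\begin{proof}
Put $e^j=u^j-w^j$, $\eta^j=U^j-\bar U^j$ and $E^j=\bar U^j-W^j$.

\medskip\noindent\textbf{Step 1}: The error equation. By Lemma \ref{lem:stage},
\begin{equation}\label{eq:E}
E^j=S_je^{j-1}+\sigma^j,\qquad |\sigma^j|\le CL\tau\|e^{j-1}\|.
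\end{equation}
Subtracting \eqref{eq:ref} from \eqref{eq:update} gives
\begin{equation}\label{eq:err}
e^j=G_je^{j-1}+g^j,\qquad g^j=d^T(\sigma^j+\eta^j)-\rho^j.
\end{equation}
So the quantity $Z_n$ of Lemma \ref{lem:smoothing} satisfies
\begin{equation}\label{eq:Z}
Z_n\le C\Big(Y_n+\sum_{j=1}^n|\eta^j|\Big),\qquad
Y_n:=\|e^0\|+\sum_{j=1}^n\|\rho^j\|+L\tau\sum_{j=0}^{n-1}\|e^j\|.
\end{equation}

\medskip\noindent\textbf{Step 2}: The error of the starting guess. Since $U^j=W^j+E^j+\eta^j$ for all $j$,
\begin{equation}\label{eq:pred}
\bar U^j-U^{j,0}=\Pi W^j+\Pi E^j+\sum_{i=1}^q\pi_i\eta^{j-i}.
\end{equation}
We claim that
\begin{equation}\label{eq:PiE}
\sum_{j=1}^n|\Pi E^j|\le CZ_n.
\end{equation}
Each of the terms with $j\le q$ is at most $C\max_{i<n}\|e^i\|\le CZ_n$. For $j>q$, put $l=j-q$ and
\[
\beta_j=\sum_{i=l}^{j}\big(\|g^i\|+L\tau\|e^{i-1}\|\big).
\]
Apply \eqref{eq:err} at most $q$ times, and use Lemma \ref{lem:stage} to replace each $G_i$ and $S_i$ by $G_l$ and $S_l$. Together with \eqref{eq:E} this gives
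\[
|E^{l+i}-S_lG_l^ie^{l-1}|\le C\beta_j,\qquad 0\le i\le q.
\]
Multiplying by $\pi_{q-i}$ and summing over $i$, we find
\[
|\Pi E^j|\le|S_lP(G_l)e^{l-1}|+C\beta_j\le C\|P(G_l)e^{l-1}\|+C\beta_j.
\]
Since $\sum_{q<j\le n}\beta_j\le(q+1)Z_n$, Lemma \ref{lem:smoothing} proves \eqref{eq:PiE}.

\medskip\noindent\textbf{Step 3}: Absorption of the solver errors. From \eqref{eq:contract} and \eqref{eq:Z}--\eqref{eq:PiE},
\[
\sum_{j=1}^n|\eta^j|\le\sum_{j=1}^n\delta_j|\Pi W^j|+C_1\delta\Big(Y_n+\sum_{j=1}^n|\eta^j|\Big),
\]
where $C_1$ depends only on the method, $k$, $\theta$ and $\mu$. Choose $\delta=1/(2C_1)$. Then
\[
\sum_{j=1}^n|\eta^j|\le Y_n+2\sum_{j=1}^n\delta_j|\Pi W^j|.
\]
By Lemma \ref{lem:smoothing} and \eqref{eq:Z}, $\|e^n\|\le C(Y_n+\sum_{j\le n}\delta_j|\Pi W^j|)$. The discrete Gronwall inequality now gives \eqref{eq:main}. For the last assertion take $w^n=0$.
\end{proof}

Accuracy also requires that the first $q$ systems be solved more precisely. This costs $O(\log(1/\tau))$ iterations in total. In the two corollaries we keep the hypotheses of Theorem \ref{thm:main} and assume in addition that $\delta_j\le\tau^p$ for $j\le q$.

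\begin{corollary}[smooth solutions]\label{cor:smooth}
Let $u$ solve \eqref{eq:pde}, and let $\rho^j$ be the local errors \eqref{eq:ref} of $w^j=u(t_j)$. Suppose that $\Psi(t)=\Phi(t,u(t))$ belongs to $C^{p+1}([0,T-\tau];X^s)$, with $|\Psi|+|\Psi^{(p+1)}|\le C_u$. Then
\[
\|u^n-u(t_n)\|\le Ce^{CLt_n}\Big(\sum_{j=1}^n\|\rho^j\|+C_u(1+t_n)\tau^p\Big).
\]
\end{corollary}
\begin{proof}
We have $W^j=\Psi(t_{j-1})$, and $(\zeta-1)^{p+1}$ divides $P$. Hence $|\Pi W^j|\le CC_u\tau^{p+1}$ for $j>q$. For $j\le q$ we use $\delta_j|\Pi W^j|\le CC_u\tau^p$.
\end{proof}

The sum of the local errors is the classical bound for exact solves. The assumption on $\Psi$ only asks for smoothness in time. For $L=0$,
\[
\Psi(t)=(I-\tau\cA\otimes A)^{-1}\big(\one u(t)+\tau\cA\,(f(t+c_i\tau))_{i=1}^s\big),
\]
so $C_u$ is bounded by the norms of $u$ and $\tau f$ in $C^{p+1}([0,T];H)$. In general it suffices that $u$, $f$ and $J:[0,T]\to\mathcal L(H,X)$ have $p+1$ bounded continuous derivatives. This follows from the implicit function theorem applied to \eqref{eq:fixed}.

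\begin{corollary}[nonsmooth data]\label{cor:rough}
Let $L=0$, $f=0$ and $u^0\in D(A^\ell)$ with $0\le\ell\le p+1$. Then
\[
\|u^n-e^{t_nA}u^0\|\le C(t_n\tau^p)^{\ell/(p+1)}\|A^\ell u^0\|+C\tau^p\|u^0\|.
\]
\end{corollary}
\begin{proof}
Let $\chi(z)=1-(1-(1-z)^{-p-1})^{p+1}$ and $v=\chi(\varepsilon A)u^0$. The functions $\chi$, $z^{-\ell}(1-\chi)$ and $z^{p+1-\ell}\chi$ are bounded in the left half-plane. Hence
\[
\|v\|\le C\|u^0\|,\qquad\|u^0-v\|\le C\varepsilon^\ell\|A^\ell u^0\|,\qquad\|A^{p+1}v\|\le C\varepsilon^{\ell-p-1}\|A^\ell u^0\|.
\]
Take $w^j=e^{t_jA}v$. The standard consistency estimate \cite{BT,HK} gives $\|\rho^j\|\le C\tau^{p+1}\|A^{p+1}v\|$. As in the preceding proof, $|\Pi W^j|$ obeys the same bound for $j>q$, and $\delta_j|\Pi W^j|\le C\tau^p\|v\|$ for $j\le q$. By \eqref{eq:main}, the error is at most
\[
C\big(\|u^0-v\|+t_n\tau^p\|A^{p+1}v\|+\tau^p\|v\|\big).
\]
Choose $\varepsilon^{p+1}=t_n\tau^p$.
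\end{proof}

The rate $\tau^{\ell p/(p+1)}$ is the one known for exact solves \cite{BT,HK}.

\begin{remark}\label{rem:log}
Without \eqref{eq:case}, take $P=(\zeta-1)^{p+1}$ and $\delta_j\le\tau$. Then \eqref{eq:E} directly gives $\sum_{j\le n}\delta_j|\Pi E^j|\le C\tau\sum_{j<n}\|e^j\|$, and only the bound for the maximum in Lemma \ref{lem:smoothing} is needed. So for small $\tau$, estimate \eqref{eq:main} holds with $L+1$ in place of $L$. This is the classical regime of $\log(C_0/\tau)/\log(1/\kappa)$ iterations per step.
\end{remark}

\section{Sharpness of the conditions}\label{sec:sharp}
In this section $\theta=\pi/2$. In the negative results we exhibit solver outputs that satisfy \eqref{eq:contract}. These results therefore describe what can be guaranteed by a contraction rate.

\subsection{Conservative methods}
Let the method be conservative, and consider the transport equation with $H=L^2(\mathbb R)$, $A=\partial_x$ and $f=0$. Let $X$ be any space satisfying (A2). We admit every starting guess whose components lie in
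\[
\mathcal V_n=\operatorname{span}\{u^0,\dots,u^{n-1},\ U_i^j\ (1\le j<n,\ 1\le i\le s)\}.
\]
The coefficients may depend on the data in any way. This includes extrapolation of any order and projection methods such as \cite{Fischer}.

Fix an integer $\ell\ge1$, on which constants may depend in this subsection. For a rational function $\varphi$, put
\[
[\varphi]^2=\int_{\mathbb R}|\varphi(\ii y)|^2(1+y^2)^{-\ell-1}\,\mathrm dy.
\]
The following lemma says that a fixed part of each new stage vector cannot be predicted from the past.

\begin{lemma}\label{lem:innov}
Let $\mathcal R=\operatorname{span}\{R^{-k},\ \mathsf s_jR^{-k-1}:k\ge0,\ 1\le j\le s\}$, where $\mathsf s_1,\dots,\mathsf s_s$ are the components of $S$. There is an index $i$ such that $[\mathsf s_i-\varphi]\ge c$ for all $\varphi\in\mathcal R$.
\end{lemma}
\begin{proof}
The zeros of $Q(z)=\det(I-z\cA)$ lie in the open right half-plane. The function $R$ is bounded at infinity and not constant, so one of these zeros, $\beta$, is a pole of $R$. Let $a$ be its multiplicity as a zero of $Q$. Choose $i$ such that the pole of $\mathsf s_i$ at $\beta$ has the largest order $a'$ among all components. Since $R=R_\infty+d^TS$, we have $1\le a'\le a$.

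As the method is real and conservative, $1/R(z)=R(-z)$. So $1/R$ is analytic and bounded in the right half-plane and vanishes at $\beta$. It follows that every $\varphi\in\mathcal R$ has a pole of order at most $a'-1$ at $\beta$. It also follows that for $\varphi\in\mathcal R+\mathbb C\mathsf s_i$, the function
\[
h_\varphi(z)=\frac{Q(z)\varphi(z)}{Q(-z)(1+z)^{\ell+1}}
\]
belongs to the Hardy space $H^2$ of the right half-plane. Its norm in $L^2(\ii\mathbb R)$ equals $[\varphi]$, because $|Q(\ii y)|=|Q(-\ii y)|$. The functional $h\mapsto h^{(a-a')}(\beta)$ is bounded on $H^2$. It vanishes on $h_\varphi$ for all $\varphi\in\mathcal R$, but not on $h_{\mathsf s_i}$. This proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lower}
Let the method be conservative and $\tau\le1$. There is $u^0$ with $\|\partial_x^ju^0\|\le\sqrt\pi$ for $0\le j\le\ell$ and with the following property. For any $\delta_n\in[0,1]$ there are outputs $U^n$ that satisfy \eqref{eq:contract} for every $U^{n,0}\in\mathcal V_n^s$, and for which \eqref{eq:update} gives
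\begin{equation}\label{eq:growth}
\|u^n\|\ge c\tau^\ell\prod_{j=1}^n(1+c\delta_j).
\end{equation}
Consequently, let $N\tau=1$ with $N\ge3$, and suppose that $m_n$ iterations at step $n$ guarantee $\|u^N\|\le M$. Then
\begin{equation}\label{eq:count}
\frac1N\sum_{n=1}^Nm_n\ge\frac{\log N-\log\log N-C}{\log(1/\kappa)},
\end{equation}
where $C$ also depends on $M$.
\end{theorem}
\begin{proof}
Define $u^0$ by its unitary Fourier transform $\widehat{u^0}(\xi)=\tau^{\ell+1/2}(1-\ii\tau\xi)^{-\ell-1}$. Then
\begin{equation}\label{eq:iso}
\|\varphi(\tau A)u^0\|=\tau^\ell[\varphi].
\end{equation}
In particular, $\|\partial_x^ju^0\|=\tau^{\ell-j}[z^j]\le\sqrt\pi$ for $j\le\ell$. Let $G=R(\tau A)$, which is unitary. With $\varepsilon_n\ge0$ to be chosen, let the solver return
\[
U^n=\bar U^n+\varepsilon_n\frac{d}{d^Td}\,Gu^{n-1}.
\]
Then \eqref{eq:update} gives $u^n=\lambda_nG^nu^0$, where $\lambda_n=\prod_{j\le n}(1+\varepsilon_j)$. The components of $U^j$ are linear combinations of the vectors $\mathsf s_i(\tau A)G^{j-1}u^0$ and $G^ju^0$. Hence
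\[
\mathcal V_n\subset\{\varphi(\tau A)G^{n-1}u^0:\varphi\in\mathcal R\},\qquad
\bar U^n_i=\lambda_{n-1}\mathsf s_i(\tau A)G^{n-1}u^0.
\]
By Lemma \ref{lem:innov} and \eqref{eq:iso}, every $U^{n,0}\in\mathcal V_n^s$ satisfies
\[
|U^{n,0}-\bar U^n|\ge\|U^{n,0}-\bar U^n\|\ge c\lambda_{n-1}\tau^\ell.
\]
On the other hand, (A2) and \eqref{eq:iso} give
\[
|U^n-\bar U^n|\le C\varepsilon_n\|(I-\tau A)Gu^{n-1}\|=C\varepsilon_n\lambda_{n-1}\tau^\ell[1-z]\le C\varepsilon_n\lambda_{n-1}\tau^\ell.
\]
So \eqref{eq:contract} holds for $\varepsilon_n=c\delta_n$ with $c$ small enough, and \eqref{eq:growth} follows.

For the last assertion take $\delta_n=\kappa^{m_n}\le C_0\kappa^{m_n}$. From \eqref{eq:growth} and $\|u^N\|\le M$ we get $\sum_n\kappa^{m_n}\le C\log N$. If $\bar m$ denotes the average of the $m_n$, convexity gives $\kappa^{\bar m}\le CN^{-1}\log N$. This is \eqref{eq:count}.
\end{proof}

By Remark \ref{rem:log}, the leading term in \eqref{eq:count} is attained. Together with Theorem \ref{thm:main}, this shows that condition \eqref{eq:case} is necessary and sufficient for a bounded iteration count.

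\subsection{The order of the extrapolation}
The exponent in \eqref{eq:P} allows for time dependent operators. For autonomous problems we can determine the best one. Call the method \emph{dissipative of order $\nu$} if $|R(\ii y)|<1$ for $0<y\le\infty$ and
\[
1-|R(\ii y)|^2=\gamma y^\nu+O(y^{\nu+1})\quad(y\to0),\qquad\gamma>0.
\]
Then $\nu\ge p+1$, and the proof of Lemma \ref{lem:contact} gives \eqref{eq:resolvent} with $P_0=\zeta-1$ and this $\nu$. The Radau IIA and Lobatto IIIC methods have $\nu=2s$ \cite[Section IV.4]{HW}.

\begin{theorem}\label{thm:order}
Let the method be dissipative of order $\nu$, and let $L=0$ and $P=(\zeta-1)^q$.
\begin{itemize}
\item[\rm(i)] If $q\ge\nu$, there is $\delta>0$ such that $\delta_n\le\delta$ for all $n$ implies, in the notation \eqref{eq:ref},
\[
\|u^n-w^n\|^2\le C(n+1)\Big(\|u^0-w^0\|^2+\sum_{j=1}^n\|\rho^j\|^2+\sum_{j=1}^n\delta_j^2|\Pi W^j|^2\Big).
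\]
In particular, let $u$ be as in Corollary \ref{cor:smooth}, with $\|\rho^j\|\le C_u\tau^{p+1}$, and let $\delta_j\le\tau^{p+1}$ for $j\le q$. Then $\|u^n-u(t_n)\|\le CC_ut_n\tau^p$.
\item[\rm(ii)] If $1\le q<\nu$, then for every $\delta>0$ there is $y>0$ with the following property. For the scalar equation $u'=(\ii y/\tau)u$ there are outputs satisfying \eqref{eq:contract}, with $\delta_n=0$ for $n\le q$ and $\delta_n=\delta$ for $n>q$, such that $|u^n|\ge(1+y^\nu)^{n-q}|u^q|$ for $n\ge q$.
\end{itemize}
\end{theorem}
In (ii), the choice $u^0=\tau^\ell$ gives exact solutions with $\ell$ uniformly bounded derivatives, while the numerical solution grows exponentially in $1/\tau$.

\begin{proof}
(i) We use the notation of the proof of Theorem \ref{thm:main}. Now $\sigma^j=0$, and $G_j=G$ and $S_j=S_1$ do not depend on $j$. Put $g^0=e^0$ and $e^j=0$ for $j<0$, and continue \eqref{eq:err} with $g^j=0$ for $j>n$. For $|x|<1$,
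\[
\sum_{j\ge0}(\Pi e^j)x^j=(1-x)^q(I-xG)^{-1}\sum_{j\ge0}g^jx^j.
\]
By \eqref{eq:resolvent} and $q\ge\nu$, the operator on the right is bounded uniformly for $\frac12\le|x|<1$. Since $\Pi E^j=S_1\Pi e^{j-1}$, Parseval's identity gives
\[
\sum_{j=1}^n|\Pi E^j|^2\le C\sum_{j=0}^n\|g^j\|^2\le C\Big(\|e^0\|^2+\sum_{j=1}^n\|\rho^j\|^2+\sum_{j=1}^n|\eta^j|^2\Big).
\]
Insert this and \eqref{eq:pred} into \eqref{eq:contract}. For small $\delta$, the sum of the $|\eta^j|^2$ can be absorbed as in Step 3, which leaves
\[
\sum_{j=0}^n\|g^j\|^2\le C\Big(\|e^0\|^2+\sum_{j=1}^n\|\rho^j\|^2+\sum_{j=1}^n\delta_j^2|\Pi W^j|^2\Big).
\]
The first assertion follows from $\|e^n\|\le C\sum_{j\le n}\|g^j\|$ and the Cauchy--Schwarz inequality. The second follows because $\delta_j|\Pi W^j|\le CC_u\tau^{p+1}$ for all $j$.

(ii) Write $R=R(\ii y)$. Since $R_\infty<1$, we can put $\varepsilon=y^\nu(2+\gamma/2)/(1-R_\infty)$. For $n>q$ let the solver return $U^n=(1+\varepsilon)\bar U^n$. Then $u^n=(R+\varepsilon(R-R_\infty))u^{n-1}$, and
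\[
|R+\varepsilon(R-R_\infty)|=1+2y^\nu+o(y^\nu)\ge1+y^\nu
\]
for small $y$. All stage vectors are multiples of $S(\ii y)$, and $U^{n-j}=(R^{-j}+O(\varepsilon))\bar U^n$ for $n>q$ and $1\le j\le q$. Thus
\[
\bar U^n-U^{n,0}=\big((1-R^{-1})^q+O(\varepsilon)\big)\bar U^n.
\]
Since $q<\nu$, the scalar factor has modulus at least $y^q/2$ for small $y$. So \eqref{eq:contract} holds as soon as $\varepsilon\le\delta y^q/2$, which is again true for small $y$.
\end{proof}

\section{Examples and discussions}\label{sec:examples}
Let $V_h\subset H_0^1(\Omega)$ be a finite element space, and let $K(t):V_h\to V_h$ be the operator of the form $a(t;v,w)=\int_\Omega\mathsf a(t,x)\nabla v\cdot\nabla\bar w\,\mathrm dx$. The matrix $\mathsf a$ is symmetric, bounded, uniformly positive definite and Lipschitz in $t$. For $\lambda>0$ put
\[
N_\lambda(v)^2=\|v\|_{L^2}^2+\lambda a(0;v,v),
\]
and let $N_\lambda^*$ be the dual norm. We assume that a symmetric preconditioner $B_\lambda$ is available that is spectrally equivalent to $(I+\lambda K(0))^{-1}$, uniformly in $h$ and $\lambda$, and costs $O(\dim V_h)$ operations. Multigrid methods provide such operators in the standard settings; see, e.g., \cite{OR}. For simplicity let $f=f(t)$. Constants may now depend on $\mathsf a$ and on the spectral equivalence.

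\subsection{Example 1: heat and Schr\"odinger equations}
Take $H=V_h$ with the $L^2$ norm, $|\cdot|=N_\tau$, and $A=-K$ or $A=-\ii K$. The heat equation satisfies (A1) for every $\theta$, and the Schr\"odinger equation for $\theta=\pi/2$. By the spectral theorem, $J(t)$ and $(I-\tau\cA\otimes A(t))^{-1}$ are uniformly bounded from $N_\tau^*$ to $N_\tau$. The operator $\tau(A(t)-A(t'))$ has norm at most $C|t-t'|$ from $N_\tau$ to $N_\tau^*$. So the resolvent identity gives (A2). It also shows that, for small $\tau$, the matrix of \eqref{eq:stage} is an isomorphism from $N_\tau$ to $N_\tau^*$ with uniform bounds. The conjugate gradient method for the normal equations, preconditioned with $B_\tau$, therefore satisfies \eqref{eq:contract} with $C_0$ and $\kappa$ independent of $h$ and $\tau$.

\subsection{Example 2: wave equation}
Take $H=V_h\times V_h$ and $A(t)(u,v)=(v,-K(t)u)$, with the source in the second component. Let
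\[
\|(u,v)\|_t^2=a(t;u,u)+\|v\|_{L^2}^2,\qquad\|\cdot\|=\|\cdot\|_0,\qquad |(u,v)|^2=a(0;u,u)+N_{\tau^2}(v)^2.
\]
Then $A(t)$ is skew-adjoint for $(\cdot,\cdot)_t$, and (A1) holds. The pair $(u,v)=J(t)(u_0,v_0)$ is given by
\[
(I+\tau^2K(t))v=v_0-\tau K(t)u_0,\qquad u=u_0+\tau v.
\]
The right side of the first equation is bounded in $N_{\tau^2}^*$ by $C\|(u_0,v_0)\|$ and is Lipschitz in $t$. This gives (A2).

Eliminating the displacements from \eqref{eq:stage} leaves a system for the velocity stages, whose matrix is $I+\tau^2\cA^2\otimes K(t)$ up to a relative perturbation $O(\tau)$. Since $\cA^2$ has no eigenvalue in $(-\infty,0]$, this matrix is a uniform isomorphism from $N_{\tau^2}$ to $N_{\tau^2}^*$. We iterate on it as in Example 1, with $B_{\tau^2}$, and then recover the displacements. Their error is $\tau\cA$ times the velocity error, so \eqref{eq:contract} holds in the norm $|\cdot|$.

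\medskip
In both examples, a Radau IIA method of any order can thus be run for $N$ steps in $O(N\dim V_h)$ operations, with the error bounds of Section \ref{sec:upper} and with no relation between $\tau$ and $h$. For the heat equation the same holds for the Gauss methods.

\section{Conclusions}
Under the standard contraction assumption, the number of iterations per step is bounded exactly when the problem is parabolic or the Runge--Kutta method is not conservative. In the remaining case it grows like $\log N/\log(1/\kappa)$, whatever combination of earlier values is used as the starting guess.

The lower bound is a worst case over all solvers with a given contraction rate. It does not apply to solvers with additional structure, such as the energy preserving iterations of \cite{MMF}. We have not optimized the threshold $\delta$, nor the exponent in \eqref{eq:P} for time dependent operators, and we have not tested the scheme numerically. Quasilinear problems and multistep methods are not treated here.

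\appendix
\section{Proof of Lemma \ref{lem:stage}}\label{app}
Let $\mathbf J=\operatorname{diag}(J(t+c_i\tau))$ and substitute $U=\mathbf JY$ with $Y\in H^s$. Since $\tau A(t)J(t)=J(t)-I$, the equations \eqref{eq:stage} become
\[
\big(\cA+(I-\cA)\mathbf J\big)Y=\one v+\tau\cA F(\mathbf JY),\qquad F(U)=\big(f(t+c_i\tau,U_i)\big)_{i=1}^s.
\]
The frozen operator $D_t=\cA+(I-\cA)J(t)$ is the function $(I-z\cA)/(1-z)$ of $z=\tau A(t)$. The entries of $(1-z)(I-z\cA)^{-1}$ are bounded in the left half-plane, so $\|D_t^{-1}\|\le C$ by \eqref{eq:spectral}. By (A2), $\|D_t^{-1}-D_{t'}^{-1}\|\le CL|t-t'|$. Now $S(\tau A(t))=J(t)D_t^{-1}\one$ and $R=R_\infty+d^TS$. Together with (A2), this proves the first two estimates of the lemma.

The stage equations are equivalent to
\begin{equation}\label{eq:fixed}
Y=D_t^{-1}\big(\one v+\mathcal N(Y)\big),\qquad
\mathcal N(Y)=(I-\cA)(J(t)-\mathbf J)Y+\tau\cA F(\mathbf JY).
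\end{equation}
By (A2) and (A3), $\mathcal N$ has Lipschitz constant at most $CL\tau$ on $H^s$. For $L\tau\le c_*$ with $c_*$ small, the contraction principle gives a unique solution. The solutions $Y$ and $Y'$ for the data $v$ and $w$ satisfy
\[
\|Y-Y'\|\le C\|v-w\|,\qquad\|Y-Y'-D_t^{-1}\one(v-w)\|\le CL\tau\|v-w\|.
\]
Finally, $\Phi(t,v)-\Phi(t,w)=\mathbf J(Y-Y')$, and $\mathbf J-J(t)$ has norm at most $L\tau$ from $H^s$ to $X^s$. This gives the last estimate. \qed

\end{document}
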